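\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Qcyc}{\Q_{\op{cyc}}}
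\newcommand{\Sel}{\op{Sel}}
\newcommand{\Symb}{\op{Symb}}
\newcommand{\pr}{\op{pr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Iwasawa invariants of congruent symmetric squares]
{Iwasawa Invariants of Congruent Symmetric Squares: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (primary), 11F33, 11F67}
\keywords{Iwasawa invariants, symmetric square, congruences, canonical periods}

\begin{abstract}
Let $p\geq 5$, and let $g_1,g_2$ be ordinary $p$-stabilized newforms of the
same even weight, with the same absolutely irreducible residual representation.
Assuming a variant of Ihara's lemma, Ray, Sujatha and Vatsal showed that the
vanishing of the $\mu$-invariant of a twisted symmetric square passes from
$g_1$ to $g_2$, and that the imprimitive $\lambda$-invariants then agree, both
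analytically and algebraically. We give a short proof. The twisted $L$-values
at $s=1$ are expressed through an explicit holomorphic modular form, and are
thereby seen to be eigenvalues of an integral Hecke operator common to the two
forms. The Selmer groups are compared by an Euler characteristic count. A
separate final section removes the Ihara hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime, and let $g_1,g_2$ be normalized cuspidal eigenforms
of a common even weight $k\geq 2$. Identify $\C_p$ with $\C$, and take a
sufficiently large finite extension $K$ of $\Q_p$, with ring of integers $\cO$,
uniformizer $\varpi$ and residue field $\F$. When $g_1$ and $g_2$ are congruent
modulo $\varpi$, one hopes to carry Iwasawa invariants from one form to the
other. Greenberg and Vatsal \cite{GV} did this for the two-dimensional
representations $\rho_{g_i}$, and found that the objects to compare are the
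imprimitive ones. Their method was extended to Hida families in \cite{EPW}. The
symmetric squares $r_{g_i}=\op{Sym}^2\rho_{g_i}$ were treated by Ray, Sujatha
and Vatsal \cite{RSV}, and tensor products by Delbourgo \cite{De}. The purpose
of this paper is to give a simpler proof of the main theorem of \cite{RSV}.

We keep the running assumptions of that paper.
\begin{itemize}
\item Each $g_i$ is an ordinary $p$-stabilized newform. Its level $M_i$ is
divisible by $p$ exactly once, and its nebentype $\epsilon_i$ has conductor
prime to $p$.
\item The two forms have the same residual representation $\bar\rho$, which is
absolutely irreducible.
\item We are given an even $\cO$-valued Dirichlet character $\psi$, of
conductor $c_\psi$ prime to $p$, with
$(\psi\epsilon_i)^2\not\equiv 1\pmod\varpi$. We put $\psi_t=\psi\eta_1^t$,
where $\eta_1$ is the Teichm\"uller character and $t$ is even.
\item The finite set of primes $S$ contains the divisors of $2M_1M_2$, and
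$S_0=S\setminus\{p\}$.
\end{itemize}
Locally at $p$, the representation $\rho_{g_i}$ has an unramified quotient of
rank one, on which Frobenius acts by the $U_p$-eigenvalue $\alpha_i$. Inertia
acts on the kernel by the $(k-1)$-st power of the cyclotomic character, which
is nontrivial modulo $p$ because $k$ is even. Thus $\bar\rho$ is
$p$-distinguished and its unramified quotient is unique. In particular
$\alpha_1\equiv\alpha_2\pmod\varpi$. Comparing determinants gives
$\epsilon_1\equiv\epsilon_2\pmod\varpi$.

Next we recall the invariants. Let $\Qcyc$ be the cyclotomic $\Z_p$-extension
of $\Q$, let $\Gamma=\op{Gal}(\Qcyc/\Q)$, and let $\Lambda=\cO[[\Gamma]]$. The
analytic invariants $\mu^{\op{an}}_{S_0}(r_{g_i}\otimes\psi_t)$ and
$\lambda^{\op{an}}_{S_0}(r_{g_i}\otimes\psi_t)$ are those of the $p$-adic
$L$-function $\Lp_i\in\Lambda\otimes\Q$ of Schmidt, Hida and
D\k{a}browski--Delbourgo \cite{Sc,Hi90,DD}, with the Euler factors in $S_0$
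removed. In the normalization of \cite[(1.2)]{RSV}, it is determined by
\begin{equation}\label{interp}
\eta(\Lp_i)=\bigl(\psi(p)\alpha_i^2\bigr)^{-r}\,G(\eta_1^{-t}\eta^{-1})\,
\frac{L_{S_0}(r_{g_i}\otimes\psi_t\eta,1)}{\pi\,\Omega^{\op{can}}_{g_i}}.
\end{equation}
Here $\eta$ runs over the nontrivial finite order characters of $\Gamma$, the
conductor of $\eta$ is $p^r$, and $G$ denotes a Gauss sum. The canonical period
$\Omega^{\op{can}}_{g_i}$ is recalled in Section~\ref{periods}.

Let $\bfA_i=(r_{g_i}\otimes\psi_t)\otimes K/\cO$. The square of the unramified
quotient of $\rho_{g_i}$ gives a local quotient $\bfA_i^-$ of corank one. Let
$I$ be an inertia group of $\Qcyc$ at its prime above $p$. Greenberg's
imprimitive Selmer group $\Sel^{S_0}(\bfA_i)$ consists of the classes in
$H^1(\Qcyc,\bfA_i)$ that are locally trivial outside $S$ and vanish in
$H^1(I,\bfA_i^-)$. The algebraic invariants are those of its Pontryagin dual.
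The assertion $\mu^{\op{alg}}_{S_0}=0$ is understood to include that this dual
is $\Lambda$-torsion.

\begin{Th}\label{main}
Under the assumptions above, the following hold.
\begin{enumerate}
\item If $\mu^{\op{an}}_{S_0}(r_{g_1}\otimes\psi_t)=0$, then
$\mu^{\op{an}}_{S_0}(r_{g_2}\otimes\psi_t)=0$ and
$\lambda^{\op{an}}_{S_0}(r_{g_1}\otimes\psi_t)
=\lambda^{\op{an}}_{S_0}(r_{g_2}\otimes\psi_t)$.
\item If $\mu^{\op{alg}}_{S_0}(r_{g_1}\otimes\psi_t)=0$, then
$\mu^{\op{alg}}_{S_0}(r_{g_2}\otimes\psi_t)=0$ and
$\lambda^{\op{alg}}_{S_0}(r_{g_1}\otimes\psi_t)
=\lambda^{\op{alg}}_{S_0}(r_{g_2}\otimes\psi_t)$.
\item If the equalities $\mu^{\op{an}}_{S_0}=\mu^{\op{alg}}_{S_0}=0$ and
$\lambda^{\op{an}}_{S_0}=\lambda^{\op{alg}}_{S_0}$ hold for
$r_{g_1}\otimes\psi_t$, then they hold for $r_{g_2}\otimes\psi_t$.
\end{enumerate}
\end{Th}

Part (3) is immediate from (1) and (2). An element of $\Lambda$ has $\mu=0$
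exactly when its image in the discrete valuation ring $\Lambda/\varpi$ is
nonzero, and $\lambda$ is then the valuation of that image. So (1) is a
consequence of the next result.

\begin{Th}\label{congruence}
The functions $\Lp_1$ and $\Lp_2$ lie in $\Lambda$, and
$\Lp_1\equiv u\Lp_2\pmod{\varpi\Lambda}$ for some $u\in\cO^\times$.
\end{Th}

\begin{Remark}
Theorem~\ref{main} is \cite[Theorem 1.6]{RSV}, where it is proved assuming that
both Selmer groups are cotorsion and that a variant of Ihara's lemma holds.
Sections~\ref{analytic} and~\ref{algebraic} contain the whole proof of the
theorem in that form. Section~\ref{ihara} serves to remove the Ihara
hypothesis.
\end{Remark}

We now describe the argument and its sources. As in \cite{RSV}, we start from
Shimura's integral \cite{Sh75} and Hida's normalization of periods, and we
borrow from \cite{RSV} the idea of averaging over congruent nebentypes. The
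savings come from four places.

First, we use only the critical point $s=1$. There the Eisenstein series is
holomorphic, as is well known (see the introduction of \cite{Ro}); it is a
twist of Cohen's series \cite{Co}. So we need no nearly holomorphic forms, no
holomorphic projection, and no ordinary projector to control denominators.

Second, we may add the primes of $c_\psi$ to $S$ without changing anything. The
level of Shimura's kernel then has the same prime factors as that of the
depleted forms, and a single operator $U_D$ passes from one level to the other.
This replaces the tame trace of \cite{RSV}, whose integrality requires
Atkin--Lehner--Li operators and the geometry of modular curves in
characteristic $p$.

Third, we write the period in terms of a generator of the module of cusp forms.
The normalized $L$-values become eigenvalues of a Hecke operator, which gives
integrality and congruence at once. The common level comes from the observation
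of Livn\'e \cite{Li} and Carayol that Swan conductors are unchanged by
reduction.

Fourth, the comparison of Selmer groups follows \cite{GV}, but we do not need
the theorems of that paper on the surjectivity of the global-to-local map and
on the absence of finite submodules. When $\mu=0$, it is enough to compute one
Euler characteristic over $\Q$, that of a Selmer complex in the sense of
Nekov\'a\v{r} \cite{Ne}.

\section{Congruences for the imprimitive $p$-adic $L$-functions}\label{analytic}

\subsection{Pairings and normalizations}
Put $e(z)=e^{2\pi\ii z}$ and $h^c(z)=\overline{h(-\bar z)}$. The slash operator
is $h|\gamma=(\det\gamma)^{k/2}(cz+d)^{-k}h(\gamma z)$, and $U_D$ sends
$\sum a_ne(nz)$ to $\sum a_{Dn}e(nz)$. For $A\geq 5$, let $w_A=\mat0{-1}A0$,
and set
\[
\{h,h'\}_A=\int_{\Gamma_1(A)\backslash\mathfrak H}
(h|w_A)\,\overline{h'^{\,c}}\;y^{k-2}\,dx\,dy
\]
for forms of weight $k$ on $\Gamma_1(A)$, one of which is cuspidal. This
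pairing is bilinear and symmetric, it is nondegenerate on cusp forms, and all
Hecke and diamond operators are self-adjoint for it. If $h$ and $h'$ have the
same nebentype, we may integrate over $\Gamma_0(A)\backslash\mathfrak H$
instead, which gives $\{h,h'\}^0_A=\frac{2}{\varphi(A)}\{h,h'\}_A$.

Suppose that every prime factor of $D$ divides $A$. If $h\in S_k(A,\epsilon)$
and $F\in M_k(AD,\epsilon)$, then $F|U_D\in M_k(A,\epsilon)$, and
\begin{equation}\label{lower}
\{h,F\}^0_{AD}=D^{1-k/2}\{h,F|U_D\}^0_A .
\end{equation}
To see this standard formula, write $w_{AD}=w_A\delta$ with $\delta=\mat D001$.
The matrices $\mat1j01$, for $j$ modulo $D$, represent the cosets
$\delta\Gamma_0(AD)\delta^{-1}\backslash\Gamma_0(A)$. Hence the trace of
$F|\delta^{-1}$ to $\Gamma_0(A)$ is $D^{1-k/2}F|U_D$.

\subsection{The definition of the periods}\label{periods}
Let $h\in S_k(\Gamma_1(A),\cO)$ be an ordinary normalized eigenform with
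residual representation $\bar\rho$, where $p$ divides $A$ exactly once. It
determines a maximal ideal $\frm$ of the $\cO$-algebra generated by all Hecke
and diamond operators. Let $\T$ be the localization at $\frm$, and write $T(h)$
for the eigenvalue of $T\in\T$ on $h$.

The canonical period rests on the fact that $\T$ is Gorenstein. This is due to
Wiles \cite[Theorem 2.1 and its corollaries]{Wi}; Hida's reduction to weight
two is recalled in Lemma~\ref{free}. Since $S_k(\Gamma_1(A),\cO)_\frm$ is the
$\cO$-dual of $\T$, it is free of rank one over $\T$. Choose a generator $v$,
and put $\Omega_h=\{h,v\}_A$. Then
\begin{equation}\label{eigen}
\{h,v|T\}_A=T(h)\,\Omega_h\qquad(T\in\T).
\end{equation}
The form $h$ is orthogonal to the other localizations, so $\Omega_h\neq0$.
Changing $v$ multiplies $\Omega_h$ by an element of $\cO^\times$.

Write $h=v|T_0$. Hida's algebraic pairing is $(v|T,h')_A=a(1,h'|T)$, so the
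congruence number $(h,h)_A$ equals $T_0(h)$, and
\begin{equation}\label{hh}
\{h,h\}_A=(h,h)_A\,\Omega_h .
\end{equation}
For $g=g_i$, of level $M=M_i$, the canonical period of \cite[(1.5)]{RSV}, which
is defined up to a unit, is therefore
\[
\Omega_g^{\op{can}}=p^{k/2-1}\frac{\{g,g\}_M}{(g,g)_M}=p^{k/2-1}\Omega_g .
\]

\subsection{The depleted forms}
If $q\mid c_\psi$ and $q\notin S$, then $r_{g_i}$ is unramified at $q$ and
$\psi$ is ramified, so the Euler factor at $q$ in \eqref{interp} is $1$. We may
therefore assume that $S$ contains all primes dividing $c_\psi$.

For $g=g_i$, let $P_q(q^{-s})^{-1}$ be the Euler factor of $L(g,s)$ at $q$, and
let $d_q=\deg P_q$. Put $(B_qh)(z)=h(qz)$, and define
\[
\tau=\prod_{q\in S_0}P_q(B_q),\qquad
f_i=\tau g=\sum_{(n,S_0)=1}a(n,g)e(nz),\qquad
N=M\prod_{q\in S_0}q^{d_q}.
\]

\begin{Lemma}\label{level}
The integer $N$ is the same for $i=1,2$, and its set of prime factors is $S$.
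The $f_i$ are eigenforms of level $N$, with congruent eigenvalues for all Hecke
and diamond operators.
\end{Lemma}

\begin{proof}
Let $q\in S_0$. By local-global compatibility \cite{Ca}, the inertia invariants
of $\rho_g$ at $q$ have rank $d_q$, and
$\op{ord}_qM=2-d_q+\op{Sw}_q(\rho_g)$. Thus
$\op{ord}_qN=2+\op{Sw}_q(\rho_g)$. The Swan conductor depends only on
$\bar\rho$, since taking invariants under a pro-$q$ group commutes with
reduction modulo $\varpi$. Both forms are killed by $U_q$ for $q\in S_0$. The
remaining eigenvalues are $\alpha_i$, the values of $\epsilon_i$, and traces of
Frobenius.
\end{proof}

So $f_1$ and $f_2$ have the same ring $\T$. We use the same generator $v$ for
both.

\begin{Proposition}\label{sameperiod}
The ratio $u_i=\Omega_{f_i}/\Omega_{g_i}$ lies in $\cO^\times$.
\end{Proposition}

Under the Ihara hypothesis of \cite[\S2]{RSV} this is immediate. By
\eqref{eigen}, $h/\Omega_h$ is a primitive vector of the lattice dual to
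$S_k(\Gamma_1(A),\cO)_\frm$ under $\{\,,\}_A$. The hypothesis, which is applied
in \cite{RSV} at each $q\in S_0$, says that the injective map $P_q(B_q)$
carries one such lattice into the next with torsion-free cokernel. Hence
$f_i/\Omega_{g_i}$ is primitive, as is $f_i/\Omega_{f_i}$. We prove the
proposition with no hypothesis in Section~\ref{ihara}.

\subsection{An explicit formula at $s=1$}
Fix $\eta\neq1$ as in \eqref{interp}. Then $\chi=\psi_t\eta$ is an even
primitive character of conductor $c=c_\psi p^r$. Write $N=pN_0$, and put
\[
R=(2cN_0)^2,\qquad D=R/N,\qquad \kappa=k-\tfrac12 .
\]
The set of prime factors of $R$ is again $S$. We recall two classical formulae.

The series $\theta_\chi(z)=\sum_{n\geq1}\chi(n)e(n^2z)$ has weight $1/2$, level
$4c^2$ and character $\chi$. By \cite[Proposition 2.2]{Sh73},
\begin{equation}\label{theta}
(-\ii\sqrt R\,z)^{-1/2}\,\theta_\chi(-1/Rz)
=G(\chi)\,(N_0/c)^{1/2}\,\theta_{\bar\chi}(N_0^2z).
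\end{equation}

Let $\omega$ be an even character modulo $R$ with $\omega^2\neq1$. Let
$j(\gamma,z)$ be the automorphy factor of $\sum_{n\in\Z}e(n^2z)$, and let $L_S$
denote a Dirichlet $L$-function without its Euler factors in $S$. With
$\sigma=s/2+1-k$, set
\[
E_\omega(z,s)=L_S(2s+2-2k,\omega^2)
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(R)}
\omega(d_\gamma)\,j(\gamma,z)^{1-2k}\op{Im}(\gamma z)^{\sigma}.
\]
Shimura \cite[\S3]{Sh75} shows that this series continues meromorphically in
$s$, with moderate growth at the cusps, and is regular at $s=1$. His Fourier
expansion \cite[Proposition 1]{Sh75} specializes there to
\begin{equation}\label{eis}
(-\ii\sqrt R\,z)^{-\kappa}E_\omega(-1/Rz,1)
=2^\kappa\pi R^{\kappa/2-1}\,\cE_\omega(z),\qquad
\cE_\omega(z)=\sum_{\nu\geq0}C_\nu(\omega)e(\nu z),
\end{equation}
where $C_0(\omega)=L_S(3-2k,\omega^2)$ and
\[
C_\nu(\omega)=L_S(2-k,\omega\chi_{-\nu})
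\sum_{ab\mid m}\mu(a)\,\omega\chi_{-\nu}(a)\,\omega^2(b)\,a^{k-2}b^{2k-3}.
\]
Here $\nu=\nu_0m^2$ with $\nu_0$ squarefree, $\chi_{-\nu}$ is the character of
$\Q(\sqrt{-\nu})$, and $\mu$ is the M\"obius function.

\begin{Remark}
To check the specialization, note that for general $s$ the coefficient of
$e(\nu x)$ is an arithmetic factor, equal to $C_\nu(\omega)$ at $s=1$, times
the continuation of
\[
\ii^\kappa R^{-\kappa/2-\sigma}y^\sigma\int_{-\infty}^\infty
(x+\ii y)^{-(s+1)/2}(x-\ii y)^{-\sigma}e(-\nu x)\,dx .
\]
For $s=1$ and $\nu\geq0$, the residue at $x=-\ii y$ gives
$2^\kappa\pi R^{\kappa/2-1}e^{-2\pi\nu y}$. For $\nu<0$ the integral is entire
in $s$, and $L_S(2-k,\omega\chi_{-\nu})=0$ because $\omega\chi_{-\nu}$ is even
and nontrivial.
\end{Remark}

Let $X$ be the set of characters modulo $N$ of the form $\epsilon_1\epsilon'$,
where $\epsilon'$ has $p$-power order. They are all even, and both
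$\epsilon_1$ and $\epsilon_2$ lie in $X$. Define
\[
F_\epsilon(z)=\theta_{\bar\chi}(N_0^2z)\,\cE_{\chi\epsilon}(z),\qquad
\cH_\chi=\frac1{\varphi(N)}\sum_{\epsilon\in X}F_\epsilon|U_D .
\]

\begin{Proposition}\label{formula}
We have $\cH_\chi\in M_k(\Gamma_1(N))$, and for $i=1,2$,
\[
\pi^{-1}G(\bar\chi)\,L_{S_0}(r_{g_i}\otimes\chi,1)
=2(2\ii)^kN^{k/2-1}\,\{f_i,\cH_\chi\}_N .
\]
\end{Proposition}

\begin{proof}
The product $\theta_\chi E_{\chi\epsilon}(\cdot,1)$ has weight $k$, level $R$
and character $\bar\epsilon$. By \eqref{theta} and \eqref{eis},
\begin{equation}\label{product}
\bigl(\theta_\chi E_{\chi\epsilon}(\cdot,1)\bigr)\big|w_R
=\ii^k2^\kappa\pi\,G(\chi)(N_0/c)^{1/2}R^{\kappa/2-1}\,F_\epsilon .
\end{equation}
Thus $F_\epsilon\in M_k(R,\epsilon)$ and $F_\epsilon|U_D\in M_k(N,\epsilon)$.
In particular, only the term $\epsilon=\epsilon_i$ contributes to
$\{f_i,\cH_\chi\}_N$.

Take $f=f_i$ and $\epsilon=\epsilon_i$. For $\op{Re}s$ large, unfolding gives
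\begin{multline*}
\int_{\Gamma_0(R)\backslash\mathfrak H}
\theta_\chi(z)E_{\chi\epsilon}(z,s)\,\overline{f^c(z)}\,y^{k-2}dx\,dy\\
=\frac{\Gamma(s/2)}{(4\pi)^{s/2}}\,L_S(2s+2-2k,\chi^2\epsilon^2)
\sum_{n\geq1}\frac{\chi(n)a(n^2,f)}{n^s}
=\frac{\Gamma(s/2)}{(4\pi)^{s/2}}\,L_{S_0}(r_{g_i}\otimes\chi,s).
\end{multline*}
The last equality is the usual Euler product identity outside $S$. Neither side
has a factor in $S$, since $f$ is depleted and $\chi$ is wildly ramified at
$p$. At $s=1$, we find that $\frac12L_{S_0}(r_{g_i}\otimes\chi,1)$ is the
pairing $\{\,,\}_R^0$ of $f$ with \eqref{product}. By \eqref{lower},
\[
\{f,F_\epsilon\}^0_R=2D^{1-k/2}\{f,\cH_\chi\}_N .
\]
It remains to use
$(N_0/c)^{1/2}R^{\kappa/2-1}D^{1-k/2}=2^{-1/2}c^{-1}N^{k/2-1}$ and
$G(\chi)G(\bar\chi)=c$.
\end{proof}

\subsection{Integrality of the kernel}
Let $\cO'$ be the ring of integers of a finite extension of $K$ containing the
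values of $\chi$ and of the characters in $X$.

\begin{Lemma}\label{integral}
The Fourier coefficients of $\cH_\chi$ lie in $\cO'$.
\end{Lemma}

\begin{proof}
Let $\cR$ be the $\cO'$-span of the functions $\epsilon\mapsto\epsilon(a)$ on
$X$, for $a\in(\Z/N\Z)^\times$. It is isomorphic to the group ring of the
largest $p$-quotient of $(\Z/N\Z)^\times$, so it is a local ring. Since $|X|$
is the $p$-part of $\varphi(N)$, orthogonality shows that
$\varphi(N)^{-1}\sum_{\epsilon\in X}$ maps $\cR$ into $\cO'$. It is therefore
enough to show that each function $\epsilon\mapsto C_\nu(\chi\epsilon)$ lies in
$\cR$. The sum over $ab\mid m$ visibly does, so only the $L$-values need
attention.

We use the Kubota--Leopoldt measure \cite[\S12.2]{Wa}. If $p\mid Q$ and the
integer $b$ is prime to $Q$, there is a $\Z_p$-valued measure $\mu_b$ on
$\varprojlim_j(\Z/Qp^j\Z)^\times$ such that
\[
(1-\xi(b)b^n)\,L(1-n,\xi)=\int\xi(x)\,x_p^{\,n-1}\,d\mu_b(x)
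\]
for all $n\geq1$ and all characters $\xi$ modulo $Q$. Here $x_p$ is the image
of $x$ in $\Z_p^\times$, and the Euler factors at primes dividing $Q$ are
omitted.

Take $Q=R$ if $\nu=0$, and $Q=R\nu_0$ otherwise. Since $\psi\epsilon_1$ has
conductor prime to $p$, we can choose $b$ prime to $Q$ with $b\equiv1\pmod p$
and $(\psi\epsilon_1)^2(b)\not\equiv1\pmod\varpi$. Apply the formula with
$\mu_b$ to $L_S(3-2k,\chi^2\epsilon^2)$, and with $\mu_{b^2}$ to
$L_S(2-k,\chi\epsilon\chi_{-\nu})$. In both cases the integral, as a function
of $\epsilon$, lies in $\cR$, and the factor on the left is
$1-(\chi\epsilon)(b^2)\,b^{2k-2}$. This element of the local ring $\cR$ takes a
unit value at $\epsilon_1$, so it is invertible in $\cR$.
\end{proof}

\subsection{Proof of Theorem~\ref{congruence}}
Since $\bar\rho$ is absolutely irreducible, the localization of
$M_k(\Gamma_1(N),\cO')$ at $\frm$ consists of cusp forms. By
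Lemma~\ref{integral}, the $\frm$-component of $\cH_\chi$ is therefore
$v|T_\chi$ for some $T_\chi\in\T\otimes_\cO\cO'$. The other components are
orthogonal to the $f_i$, so \eqref{eigen} gives
$\{f_i,\cH_\chi\}_N=T_\chi(f_i)\,\Omega_{f_i}$. Combining \eqref{interp} with
Propositions~\ref{sameperiod} and~\ref{formula}, we obtain
\[
\eta(u_i^{-1}\Lp_i)=\beta_\eta\,\alpha_i^{-2r}\,T_\chi(f_i),\qquad
\beta_\eta=\frac{2(2\ii)^kN_0^{k/2-1}\,G(\eta_1^{-t}\eta^{-1})}
{\psi(p)^r\,G(\bar\chi)} .
\]
The number $\beta_\eta$ is independent of $i$. It is a $p$-adic unit, because
the ratio of Gauss sums is a root of unity divided by $G(\bar\psi)$, and
$p\nmid c_\psi$. Thus $\eta(u_i^{-1}\Lp_i)$ is integral for every $\eta\neq1$.
By Lemma~\ref{level}, $\eta(u_1^{-1}\Lp_1-u_2^{-1}\Lp_2)$ is divisible by
$\varpi$.

A nonzero $\Lp\in\Lambda\otimes\Q$ is a power $\varpi^\mu$ times a
distinguished polynomial and a unit, so $|\eta(\Lp)|\to|\varpi|^\mu$ as the
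order of $\eta$ grows. Hence $\Lp_i\in\Lambda$ and
$u_1^{-1}\Lp_1-u_2^{-1}\Lp_2\in\varpi\Lambda$. \qed

\begin{Remark}
The Euler factor at $q\neq p$ is a polynomial over $\cO$ with constant term
$1$, evaluated at an element of infinite order in $\Gamma$. It is therefore
prime to $\varpi$. So integrality holds for every finite set of omitted primes
$q\neq p$, including the empty set. This is \cite[Theorem 1.4]{RSV}.
\end{Remark}

\section{Imprimitive Selmer groups: the algebraic side}\label{algebraic}

Write $\bfA=\bfA_i$, $W=\bfA[\varpi]$ and $W^-=\bfA^-[\varpi]$. Since the
unramified quotient of $\bar\rho$ is unique, the pair $(W,W^-)$ does not depend
on $i$.

Once again we may assume that $S$ contains the primes dividing $c_\psi$,
because the local $H^1$ of $\bfA$ vanishes at a place $w$ of $\Qcyc$ above such
a prime $q\notin S$. Indeed, this group embeds in
$H^1(I_w,\bfA)\cong\bfA^J/(\sigma-1)\bfA^J$, where $J$ is the prime-to-$p$ part
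of the inertia group $I_w$ and $\sigma$ generates $I_w/J\cong\Z_p$. Now $I_w$
acts by the nontrivial scalar character $\psi$. So either $\bfA^J=0$, or
$\bfA^J=\bfA$ and $\sigma-1$ is a nonzero scalar.

Let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$ and
$\infty$. Put $\cG=\op{Gal}(\Q_S/\Qcyc)$, and let $\cG_p\supset I$ be the local
Galois group of $\Qcyc$ at $p$. Then
\[
\Sel^{S_0}(\bfA)=\ker\bigl(H^1(\cG,\bfA)\to H^1(I,\bfA^-)\bigr).
\]
Define $\Sel^{S_0}(W)$ by the same formula, with $W$ and $W^-$.

\begin{Lemma}\label{residual}
We have $H^0(\Q,W)=H^0(\Q,W^\vee(1))=0$, and
$\Sel^{S_0}(\bfA)[\varpi]=\Sel^{S_0}(W)$.
\end{Lemma}

\begin{proof}
Since $\bar\rho$ is irreducible, a nonzero invariant in $W$ or $W^\vee(1)$
gives an isomorphism $\bar\rho^\vee\cong\bar\rho\otimes\psi\eta_1^j$ for some
$j$. Taking determinants, we see that $(\psi\epsilon_i)^2$ is congruent to a
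power of $\eta_1$. Being unramified at $p$, it is congruent to $1$, contrary to
assumption.

As $\Gamma$ is pro-$p$, it follows that $H^0(\cG,\bfA)=0$. The group $I$ acts
on $\bfA^-$ through $\eta_1^t$, so $H^0(I,\bfA^-)$ is either $0$ or $\bfA^-$,
and is divisible. Therefore $H^1(\cG,W)=H^1(\cG,\bfA)[\varpi]$ and
$H^1(I,W^-)=H^1(I,\bfA^-)[\varpi]$.
\end{proof}

\begin{Proposition}\label{divisible}
If $\Sel^{S_0}(W)$ is finite, then $\Sel^{S_0}(\bfA)$ is divisible.
\end{Proposition}

\begin{proof}
Let $\bfW$ and $\bfW^-$ be the tensor products of $W$ and $W^-$ with the module
of continuous functions $\Gamma\to\F$. For $Y=W$ or $\bfW$, the mapping fibre
of restriction on cochains defines groups $\tH^n(Y)$ and an exact sequence
\begin{equation}\label{cone}
\cdots\to\tH^n(Y)\to H^n(\Q_S/\Q,Y)\to H^n(\Q_p,Y^-)\to\tH^{n+1}(Y)\to\cdots .
\end{equation}

First take $Y=W$. Lemma~\ref{residual} gives $\tH^0(W)=0$. Since
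$H^0(\Q,W^\vee(1))=0$, the Poitou--Tate sequence \cite[I.4.10]{Mi} shows that
$H^2(\Q_S/\Q,W)$ surjects onto $H^2(\Q_p,W)$, and hence onto $H^2(\Q_p,W^-)$.
Thus $\tH^n(W)=0$ for $n\geq3$. Complex conjugation has eigenvalues $1,1,-1$ on
$W$, and $\dim W^-=1$. By Tate's formulae \cite[I.2.8, I.5.1]{Mi}, the Euler
characteristics $\sum(-1)^n\dim_\F H^n$ of the global and local terms of
\eqref{cone} are both $-1$. Therefore
\[
\dim\tH^1(W)=\dim\tH^2(W).
\]

Now take $Y=\bfW$. By Shapiro's lemma, the global and local terms of
\eqref{cone} are $H^n(\cG,W)$ and $H^n(\cG_p,W^-)$. So $\tH^0(\bfW)=0$, and
$\tH^1(\bfW)$ is finite, being an extension of a subgroup of $\Sel^{S_0}(W)$ by
$H^0(\cG_p,W^-)$. If $\gamma$ generates $\Gamma$, then $\gamma-1$ is a
surjective endomorphism of $\bfW$ with kernel $W$. We obtain an exact sequence
\[
0\to\tH^1(W)\to\tH^1(\bfW)\xrightarrow{\gamma-1}\tH^1(\bfW)
\to\tH^2(W)\to\tH^2(\bfW)^\Gamma\to0 .
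\]
Counting dimensions gives $\tH^2(\bfW)^\Gamma=0$, and so $\tH^2(\bfW)=0$. The
group $\cG_p$ has $p$-cohomological dimension one. Hence \eqref{cone} shows
that
\[
H^2(\cG,W)=0,\qquad\text{and}\qquad
H^1(\cG,W)\to H^1(\cG_p,W^-)\ \text{is surjective}.
\]

Let $x\in\Sel^{S_0}(\bfA)$. By the first fact, $x=\varpi y$ with
$y\in H^1(\cG,\bfA)$. The image of $y$ in $H^1(I,\bfA^-)$ is killed by
$\varpi$, so it lies in $H^1(I,W^-)^{\cG_p}$. It lifts to $H^1(\cG_p,W^-)$
because $\cG_p/I\cong\widehat\Z$. By the second fact, it is the image of some
$y'\in H^1(\cG,W)$. Then $y-y'$ lies in $\Sel^{S_0}(\bfA)$, and
$\varpi(y-y')=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (2) remains. The group $\Sel^{S_0}(\bfA_i)$ is cotorsion with $\mu=0$
exactly when its $\varpi$-torsion is finite. By Lemma~\ref{residual} this
torsion is $\Sel^{S_0}(W)$, which is independent of $i$. When it is finite,
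Proposition~\ref{divisible} gives
$\lambda^{\op{alg}}_{S_0}(r_{g_i}\otimes\psi_t)=\dim_\F\Sel^{S_0}(W)$ for both
values of $i$.
\end{proof}

\section{Ihara's lemma and the canonical period}\label{ihara}

In this section we prove Proposition~\ref{sameperiod} unconditionally. We
compare congruence numbers by the method of Wiles \cite[Chapter 2]{Wi} and
Diamond \cite{Di}, after Hida's reduction to weight two \cite{Hi86}. Such a
reduction is proposed in \cite{RSV}, with a reference to a thesis of Maletto
that we have not seen, and we claim no priority for the result. Our proof of
Ihara's lemma is a variant of Ribet's \cite{Ri}, in the modular symbol form due
to Khare \cite{Kh}; see also \cite{Kl}.

\subsection{Modular symbols}
Let $(h,A)$ be $(g,M)=(g_i,M_i)$ or $(f,N)=(f_i,N)$, with $\frm$, $\T$ and
$T_0$ as in Section~\ref{periods}. Call a system of Hecke eigenvalues
\emph{Eisenstein} if $T_\ell\equiv1+\ell$ for all primes $\ell\equiv1\pmod A$.
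The system $\frm$ is not Eisenstein, since otherwise $\bar\rho$ would factor
through $\op{Gal}(\Q(\mu_A)/\Q)$.

Let $V$ be the module of symmetric tensors in $(\cO^2)^{\otimes(k-2)}$, with
the pairing $\det^{\otimes(k-2)}$. Let $\pr:V\to\F$ be induced by the second
coordinate of $\cO^2$; it is surjective and $\Gamma_1(p)$-invariant. Let
$\Delta_0$ be the group of divisors of degree zero on $\mathbb P^1(\Q)$. Then
\cite[Proposition 4.2]{AS}
\[
\Symb_A(V):=\op{Hom}_{\Gamma_1(A)}(\Delta_0,V)=H^1_c(Y_1(A),V),
\]
and similarly for other coefficients. Integral matrices act by
$x|\delta=\delta^\iota\circ x\circ\delta$, where
$\delta^\iota=\det(\delta)\delta^{-1}$. The groups $H^2_c$ and the boundary
cohomology are Eisenstein. So $\Symb_A(-)_\frm$ is exact on subquotients of
$V$, and agrees with localized parabolic cohomology.

Put $H_A=\Symb_A(V)_\frm$. By the Eichler--Shimura isomorphism, it is a
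$\T$-module, free over $\cO$ of twice the rank of $\T$. The Hecke operators are
self-adjoint for the $\cO$-valued pairing $[x,y]_A=x\cup(y|w_A)$.

We use Wiles's theorem in the following form \cite[Theorem 2.1]{Wi}. If $p$
divides $A$ exactly once, and $\frm$ is an ordinary $p$-distinguished maximal
ideal in weight two with absolutely irreducible residual representation, then
$H^1(X_1(A),\F)[\frm]$ has dimension two.

\begin{Lemma}\label{free}
The map $\pr$ induces an isomorphism $H_A/\varpi\cong\Symb_A(\F)_\frm$. The
pairing $[\,,]_A$ is perfect, $H_A$ is free of rank two over $\T$, and $\T$ is
Gorenstein.
\end{Lemma}

\begin{proof}
The map $\pr$ commutes with all $T_\ell$ and $U_q$, and twists the diamond
operators by a power of $\eta_1$. For $\delta=\mat1j0p$, the action of
$\delta^\iota$ on $V/\varpi$ factors through $\pr$. So $U_p$ kills the symbols
with values in the kernel of $V/\varpi\to\F$. As $U_p\notin\frm$, we get
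\[
H_A/\varpi\cong\Symb_A(\F)_\frm\cong H^1(X_1(A),\F)_\frm .
\]
For $a,b\in\cO^2$ we have $\det(a,w_A^\iota b)\equiv-a_2b_2\pmod p$. Hence
$[\,,]_A$ reduces to the Poincar\'e pairing of $X_1(A)$ twisted by $w_A$, which
is perfect on each localization. By Wiles's theorem and duality,
$H_A/\frm H_A$ has dimension two. So $H_A$ is a quotient of $\T^2$, and
comparing ranks gives $H_A\cong\T^2$. It follows that $(\T/\varpi)[\frm]$ has
dimension one, which is the Gorenstein property.
\end{proof}

Let $\cP_h$ be the kernel of $T\mapsto T(h)$.

\begin{Lemma}\label{number}
The values of $[\,,]_A$ on $H_A[\cP_h]\times H_A[\cP_h]$ generate the ideal
$(h,h)_A\,\cO$, which is nonzero.
\end{Lemma}

\begin{proof}
The integral cusp forms killed by $\cP_h$ are the multiples of $h=v|T_0$. Thus
$\T[\cP_h]=\cO T_0$, and $H_A[\cP_h]=H_A|T_0$ by freeness. For $x\in H_A$ and
$y\in H_A[\cP_h]$ we have $[x|T_0,y]_A=T_0(h)[x,y]_A$. The numbers $[x,y]_A$
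generate $\cO$, because the pairing is perfect and $H_A[\cP_h]$ is nonzero and
saturated. This proves the first claim.

By \eqref{hh}, it remains to see that $\{h,h\}_A\neq0$. Distinct generalized
eigenspaces are orthogonal, so it suffices to show that the one containing $h$
is a line. It lies in the space of oldforms generated by the underlying
newform, which is a tensor product over the primes dividing $A$. On the factor
at $p$, the unit $\alpha_i$ is a simple eigenvalue of $U_p$. If $h=g$, the
other factors are lines. If $h=f$, then $U_q$ has characteristic polynomial
$Z^{d_q+1}P_q(1/Z)$ on the factor at $q\in S_0$, and $0$ is a simple root.
\end{proof}

\subsection{Ihara's lemma}
We use Mennicke's theorem \cite[Theorem 1]{Me}: if the prime $q$ does not
divide $m$, then the principal congruence subgroup of level $m$ in
$\op{SL}_2(\Z[1/q])$ is the normal closure of $\mat10m1$.

\begin{Lemma}\label{iharalemma}
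Let $q\in S_0$ and $\delta=\mat q001$. Suppose that $y\in\Symb_N(\F)$ satisfies
$y=c_1\,y\circ\delta+c_2\,y\circ\delta^2$ with $c_1,c_2\in\F$. Then
$y|T_\ell=(1+\ell)y$ for all primes $\ell\equiv1\pmod N$.
\end{Lemma}

\begin{proof}
Put $n(b)=\mat1b01$. If $y$ is invariant under $n(q^{-j}\Z)$, the relation
shows that it is invariant under $n(q^{-j-1}\Z)$. So $y$ is invariant under
$n(\Z[1/q])$.

Let $N'$ be the prime-to-$q$ part of $N$, and let
$\Gamma'\subset\op{SL}_2(\Z[1/q])$ consist of the matrices congruent to
$\mat1*01$ modulo $N'$. Give $\Gamma'$ the $q$-adic topology. The stabilizer of
$y$ in $\Gamma'$ is open, since it contains $\Gamma_1(N)$. It is dense, since
$n(\Q_q)$ and $\mat10N1$ generate $\op{SL}_2(\Q_q)$. So it is all of $\Gamma'$.

It follows that $\gamma\mapsto y\bigl((\gamma a)-(a)\bigr)$ is a homomorphism
$\Gamma'\to\F$, independent of $a\in\mathbb P^1(\Q)$. It kills unipotent
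elements, since each fixes some $a$. These generate $\Gamma'$ by Mennicke's
theorem, so the homomorphism is zero. Thus $y$ comes from a function on the
cusps of $X_1(N)$, where $T_\ell$ acts by $1+\ell$ for $\ell\equiv1\pmod N$.
\end{proof}

\subsection{Proof of Proposition~\ref{sameperiod}}
Let $\xi_h$ be the symbol obtained by integrating
$h(z)\binom z1^{\otimes(k-2)}dz$, and let $\xi'_h=\overline{\xi_{h^c}}$. These
two symbols form a basis of $H_A[\cP_h]\otimes\C$. Since
$\xi_h|w_A=A^{k/2-1}\xi_{h|w_A}$, the expression of the cup product as an
integral gives
\[
[\xi_h,\xi_h]_A=[\xi'_h,\xi'_h]_A=0,\qquad
[\xi'_h,\xi_h]_A=-[\xi_h,\xi'_h]_A=\gamma_k\,A^{k/2-1}\{h,h\}_A,
\]
where $\gamma_k\neq0$ depends only on $k$.

Let $B_q$ act on symbols by $x\mapsto q^{1-k}x|\mat q001$. Then
$\tau=\prod P_q(B_q)$ maps $\Symb_M(V)$ to $\Symb_N(V)$, and it sends
$\xi_g,\xi'_g$ to $\xi_f,\xi'_f$. So it maps $H_M[\cP_g]$ into $H_N[\cP_f]$,
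and
\begin{equation}\label{scale}
[\tau x,\tau y]_N=(N/M)^{k/2-1}\,\frac{\{f,f\}_N}{\{g,g\}_M}\,[x,y]_M
\qquad(x,y\in H_M[\cP_g]).
\end{equation}

Suppose that $x\in H_M[\cP_g]$ is not divisible by $\varpi$. By
Lemma~\ref{free}, $\pr(x)$ is a nonzero eigenvector for the $T_\ell$ with
$\ell\nmid N$, and its eigenvalues are not Eisenstein. On $\F$-valued symbols,
$B_q$ becomes $y\mapsto q^{-1}y\circ\mat q001$. Apply the factors $P_q(B_q)$ to
$\pr(x)$ one at a time. Each result is a $\Gamma_1(N)$-invariant symbol with
the same eigenvalues, and Lemma~\ref{iharalemma} shows that it is nonzero. Thus
$\tau x$ is not divisible by $\varpi$. Both eigenspaces have rank two, so
$\tau H_M[\cP_g]=H_N[\cP_f]$.

Since $N/M$ is prime to $p$, formula \eqref{scale} and Lemma~\ref{number} now
give
\[
(f,f)_N\,\cO=\frac{\{f,f\}_N}{\{g,g\}_M}\,(g,g)_M\,\cO .
\]
By \eqref{hh}, this says that $\Omega_f/\Omega_g\in\cO^\times$. \qed

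\begin{thebibliography}{99}

\bibitem{AS} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic
$\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53}
(1986), 849--868.

\bibitem{Ca} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{19} (1986), 409--468.

\bibitem{Co} H.~Cohen, \emph{Sums involving the values at negative integers of
$L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975),
271--285.

\bibitem{DD} A.~D\k{a}browski and D.~Delbourgo, \emph{$S$-adic $L$-functions
attached to the symmetric square of a newform}, Proc. London Math. Soc.
\textbf{74} (1997), 559--611.

\bibitem{De} D.~Delbourgo, \emph{On the Iwasawa $\mu$-invariant and
$\lambda$-invariant associated to tensor products of newforms}, Ann. Inst.
Fourier \textbf{74} (2024), 451--502.

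\bibitem{Di} F.~Diamond, \emph{Congruences between modular forms: raising the
level and dropping Euler factors}, Proc. Nat. Acad. Sci. USA \textbf{94}
(1997), 11143--11146.

\bibitem{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa
invariants in Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of
elliptic curves}, Invent. Math. \textbf{142} (2000), 17--63.

\bibitem{Hi86} H.~Hida, \emph{Galois representations into
$\op{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math.
\textbf{85} (1986), 545--613.

\bibitem{Hi90} H.~Hida, \emph{$p$-adic $L$-functions for base change lifts of
$\op{GL}_2$ to $\op{GL}_3$}, in Automorphic forms, Shimura varieties, and
$L$-functions II, Academic Press, 1990, 93--142.

\bibitem{Kh} C.~Khare, \emph{Congruences between cusp forms: the $(p,p)$ case},
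Duke Math. J. \textbf{80} (1995), 631--667.

\bibitem{Kl} K.~Klosin, \emph{Ihara's lemma for imaginary quadratic fields},
arXiv:0708.3006.

\bibitem{Li} R.~Livn\'e, \emph{On the conductors of mod $\ell$ Galois
representations coming from modular forms}, J. Number Theory \textbf{31}
(1989), 133--141.

\bibitem{Me} J.~Mennicke, \emph{On Ihara's modular group}, Invent. Math.
\textbf{4} (1967), 202--228.

\bibitem{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem{RSV} A.~Ray, R.~Sujatha and V.~Vatsal, \emph{Iwasawa invariants for
symmetric square representations}, arXiv:2111.14304.

\bibitem{Ri} K.~Ribet, \emph{Congruence relations between modular forms}, Proc.
Internat. Congress Math. (Warsaw, 1983), 503--514.

\bibitem{Ro} G.~Rosso, \emph{A formula for the derivative of the $p$-adic
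$L$-function of the symmetric square of a finite slope modular form},
arXiv:1310.6583.

\bibitem{Sc} C.-G.~Schmidt, \emph{$p$-adic measures attached to automorphic
representations of $\op{GL}(3)$}, Invent. Math. \textbf{92} (1988), 597--631.

\bibitem{Sh73} G.~Shimura, \emph{On modular forms of half integral weight},
Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Sh75} G.~Shimura, \emph{On the holomorphy of certain Dirichlet
series}, Proc. London Math. Soc. \textbf{31} (1975), 79--98.

\bibitem{Wa} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Springer, 1997.

\bibitem{Wi} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last
Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
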